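\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Mon}{\boldsymbol{\Theta}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of asymptotic equivalence for the isotonic correction\\
of an estimator of a multivariate monotone function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An estimator of a monotone function of several variables can be made monotone by isotonic
regression over a grid. Westling, van der Laan and Carone proved that this correction is
uniformly asymptotically negligible if the estimation error satisfies a local equicontinuity
condition and the true function is Lipschitz with slope bounded away from zero. We give a short,
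self-contained proof of their theorem in every dimension. We show that the initial estimator lies
in a thin band with monotone edges, and that its least squares projection cannot leave such a
band. The argument needs no formula for the isotonic regression and no control of the distance
over which monotonicity fails. It also gives an explicit finite-sample bound, and it applies to
corrections by monotone envelopes or by rearrangement over the grid.
\end{abstract}

\section{Introduction}

\subsection{Background}

Distribution functions and many dose-response surfaces are monotone in each argument. Their
estimators often are not, especially when they are computed one point at a time. A convenient
remedy is to replace the estimator by its least squares monotone fit over a fine grid. One then
needs to know whether inference developed for the initial estimator remains valid for the
corrected one.

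This question was answered by the main theorem of \citet[Theorem~2]{WLC}, which states that the
two estimators differ uniformly by $o_P(r_n^{-1})$, where $r_n$ is the rate used for inference.
The only stochastic requirement on the initial estimator is equicontinuity of its rescaled error
over distances of order $r_n^{-1}$. In particular, the error process is not required to converge
weakly, which matters for kernel smoothers.

\subsection{Contribution and organization of the article}

We give a simpler proof of this theorem. It rests on two observations.
\begin{enumerate}
\item With probability tending to one, the initial estimator lies between two monotone functions
that differ by a constant of size $o_P(r_n^{-1})$. One of them is its own running supremum.
\item Clipping a monotone function to such a band keeps it monotone and brings it closer to the
initial estimator. The least squares fit must therefore already be in the band at each grid point.
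\end{enumerate}
Section~\ref{sec:main} states the theorem, together with the finite-sample bound that the argument
provides. Section~\ref{sec:other} draws the same conclusion for other corrections. The entire proof
of the theorem is in Appendix~\ref{app:main}, and it invokes no outside result.

\subsection{Earlier proofs and related arguments}

The proof of \citet{WLC} measures a violation of monotonicity by its \emph{length}. It first shows
that the largest distance $\kappa_n$ between two ordered points at which the initial estimator
fails to increase is $o_P(r_n^{-1})$. It then uses the max-min formula for isotonic regression, and
a pruning of the upper and lower sets in that formula, to localize the fit to neighborhoods of
radius $\kappa_n$. Finally, it bounds the oscillation of the initial estimator at this random
radius. \citet{SLZ} recently proved a local univariate result in a similar spirit, by bounding the
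widths of the pooled blocks. We measure a violation by its \emph{depth} instead. Depth is on the
same scale as the conclusion, so no localization is needed.

The individual devices we use are not new. That isotonic regression respects monotone upper and
lower bounds, our Lemma~\ref{lem:clip}, is classical \citep[Chapter~1]{BBBB,RWD}; we include its
proof by truncation. Running suprema are standard in uniform approximation by monotone functions
\citep{Ubhaya} and underlie the estimators of \citet{DP}. For sequences, \citet{YB} showed that the
depth of the worst violation bounds the uniform distance to the isotonic regression. Subdividing a
segment is the usual way to show that a uniformly continuous function is Lipschitz at large
distances \citep[Chapter~1]{BL}, and a subdivision also appears in Lemma~2 of \citet{WLC}. Our
contribution is to notice that the local equicontinuity condition bounds the depth directly, and
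that this bound is enough for the theorem.

\section{Main results}\label{sec:main}

\subsection{Definitions and statistical setup}

We work in the setting of \citet{WLC}. The domain is $\T:=[0,1]^d$, with norm
$\|t\|:=\max_j|t_j|$ and with $s\le t$ meaning that $s_j\le t_j$ for every $j$. Any other compact
rectangle would serve equally well. We write $\|f\|_S:=\sup_{t\in S}|f(t)|$, and $\Mon$ for the
set of bounded functions $f:\T\to\mathbb{R}$ such that $f(s)\le f(t)$ whenever $s\le t$. The target
is $\theta_0\in\Mon$. The initial estimator $\theta_n$ is a random bounded function on $\T$, with
error $e_n:=\theta_n-\theta_0$. No sampling model is imposed. Where measurability is in doubt,
convergence is understood in outer probability.

The grid $\T_n$, which may be random, is a product of $d$ finite subsets of $[0,1]$, each
containing $0$ and $1$. Its mesh is $\omega_n:=\sup_{t\in\T}\min_{s\in\T_n}\|t-s\|$. A cell is a
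product of $d$ closed intervals between consecutive grid values. Every side of a cell has length at
most $2\omega_n$, since the center of the cell is at least half that length away from $\T_n$. Thus,
if $t^-$ and $t^+$ denote the least and greatest vertices of a cell containing $t\in\T$, then
\begin{equation}\label{eq:cell}
t^-,t^+\in\T_n,\qquad t^-\le t\le t^+,\qquad \|t^\pm-t\|\le 2\omega_n .
\end{equation}

The corrected estimator is any
\begin{equation}\label{eq:proj}
\theta_n^*\in\operatorname*{argmin}_{\theta\in\Mon}\ \sum_{t\in\T_n}[\theta(t)-\theta_n(t)]^2 .
\end{equation}
\citet{WLC} further ask that each value of $\theta_n^*$ off the grid be a convex combination of its
values at the vertices of the surrounding cell. We need only that $\theta_n^*(t)$ lie between
$\theta_n^*(t^-)$ and $\theta_n^*(t^+)$. This is true for every such combination, and for every
monotone interpolation.

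\subsection{Properties of the projected estimator}

The conditions are as follows:
\begin{description}
\item[(A)] for a deterministic sequence $r_n\to\infty$ and each $\delta>0$,
\[
r_n\sup_{\|t-s\|<\delta/r_n}|e_n(t)-e_n(s)|=o_P(1);
\]
\item[(B)] for some $K_1<\infty$, $|\theta_0(t)-\theta_0(s)|\le K_1\|t-s\|$ for all $s,t\in\T$;
\item[(C)] for some $K_0>0$, $\theta_0(t)-\theta_0(s)\ge K_0\|t-s\|$ for all $s\le t$ in $\T$.
\end{description}
The error enters our argument through the single quantity
\[
\eps_n:=\sup_{\|t-s\|\le 1/r_n}|e_n(t)-e_n(s)| ,
\]
which is $o_P(r_n^{-1})$ by condition (A) with $\delta=2$.

\begin{theorem}\label{thm:main}
Suppose that conditions (B) and (C) hold.
\begin{itemize}
\item[(i)] For every sample such that $r_n\eps_n\le K_0$ and $2r_n\omega_n\le1$,
\[
\|\theta_n^*-\theta_n\|_{\T}\le 2\eps_n+2K_1\omega_n .
\]
\item[(ii)] If also (A) holds and $\omega_n=o_P(r_n^{-1})$, then
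$\|\theta_n^*-\theta_n\|_{\T}=o_P(r_n^{-1})$.
\end{itemize}
\end{theorem}

Part (ii) is the theorem of \citet{WLC}. Part (i) is deterministic, and is valid for any positive
number $r_n$.

Conditions (A) and (B) are those of the original theorem. Condition (C) is stated there as
$|\theta_0(t)-\theta_0(s)|\ge K_0\|t-s\|$ for all pairs $s,t$, ordered or not. Since $\theta_0$ is
monotone, that statement implies ours, so nothing is lost. The restriction to ordered pairs is in
fact needed for the theorem to have content when $d\ge2$. Without it, the values of $\theta_0$ on
$\{0,1/m,\dots,1\}^d$ would span at least $K_0[(m+1)^d-1]/m$ for every $m$, and $\theta_0$ could
not be bounded. The original proof also uses (C) only for ordered pairs.

The theorem follows from two lemmas. The first places the initial estimator in a monotone band of
width $\eps_n$.

\begin{lemma}\label{lem:band}
If (C) holds and $r_n\eps_n\le K_0$, then there is $g\in\Mon$ such that
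$g-\eps_n\le\theta_n\le g$ on $\T$.
\end{lemma}

The second keeps the projection in the band, and requires none of the conditions.

\begin{lemma}\label{lem:clip}
If $g_1,g_2\in\Mon$ and $g_1\le\theta_n\le g_2$ on $\T$, then $g_1\le\theta_n^*\le g_2$ on $\T_n$.
\end{lemma}

Together, the lemmas give $\|\theta_n^*-\theta_n\|_{\T_n}\le\eps_n$ for any grid. Condition (B) and
the mesh condition serve only to pass from the grid to the rest of the domain. The proofs of both
lemmas and of Theorem~\ref{thm:main} are given in Appendix~\ref{app:main}.

\section{Results for other correction procedures}\label{sec:other}

Least squares is used only in Lemma~\ref{lem:clip}. We say that an estimator $\tilde\theta_n$
\emph{respects monotone bounds on} $S_n\subseteq\T$ if $g_1\le\tilde\theta_n\le g_2$ on $S_n$ for
all $g_1,g_2\in\Mon$ with $g_1\le\theta_n\le g_2$ on $\T$.

\begin{corollary}\label{cor:other}
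Suppose that (A) and (C) hold and that $\tilde\theta_n$ respects monotone bounds on $S_n$. Then
$\|\tilde\theta_n-\theta_n\|_{S_n}=o_P(r_n^{-1})$. If in addition $S_n=\T_n$,
$\tilde\theta_n\in\Mon$, (B) holds and $\omega_n=o_P(r_n^{-1})$, then
$\|\tilde\theta_n-\theta_n\|_{\T}=o_P(r_n^{-1})$.
\end{corollary}

The proof is in Appendix~\ref{app:other}. We give two examples.

\subsection{Special case I: monotone envelopes}

\citet{DP} correct $\theta_n$ by a convex combination of $\inf_{s\ge t}\theta_n(s)$ and
$\sup_{s\le t}\theta_n(s)$. If $g_1\le\theta_n\le g_2$ with $g_1,g_2\in\Mon$, then
\[
g_1(t)\le\inf_{s\ge t}\theta_n(s)\le\theta_n(t)\le\sup_{s\le t}\theta_n(s)\le g_2(t)
\]
for all $t\in\T$. Hence, this correction respects monotone bounds on $\T$, and it is uniformly
$o_P(r_n^{-1})$ under (A) and (C) alone.

\subsection{Special case II: rearrangement over the grid}

The multivariate rearrangement of \citet{CFG}, computed over $\T_n$, sorts the values of $\theta_n$
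along all grid lines parallel to one axis, and then repeats this for each remaining axis. The
results may be averaged over different orderings of the axes. Sorting preserves entrywise
inequalities between vectors, and it leaves the values of $g_1,g_2\in\Mon$ along a grid line
unchanged. Each pass therefore preserves the bounds $g_1$ and $g_2$, as does averaging. This
correction thus respects monotone bounds on $\T_n$, and Corollary~\ref{cor:other} applies to it.

\section{Discussion}

Under conditions (A) and (C), the initial estimator is, with probability tending to one, within
$\eps_n$ of a monotone function. The asymptotic equivalence theorem reflects this property of the
estimator more than any feature of least squares. \citet{WLC} raised the possibility that their
condition (A) could replace uniform stochastic equicontinuity for envelope and rearrangement
corrections. Section~\ref{sec:other} confirms this under (C), for envelopes and for rearrangement
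over the grid.

We have not revisited the verification of (A) for particular estimators, which is a separate task.
Nor does our argument address targets with flat regions, where the increase of $\theta_0$ is no
longer available to offset the accumulated error in Lemma~\ref{lem:band}. For rearrangements,
\citet{DKV} show that the limit theory for flat targets is quite different.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:band}]
Let $s\le t$ and $m:=\lfloor r_n\|t-s\|\rfloor$. The segment from $s$ to $t$ splits into $m+1$
equal pieces of length at most $1/r_n$, so $e_n(t)-e_n(s)\ge-(m+1)\eps_n$. By (C),
$\theta_0(t)-\theta_0(s)\ge K_0m/r_n\ge m\eps_n$. Adding these inequalities gives
$\theta_n(s)\le\theta_n(t)+\eps_n$. Hence $g(t):=\sup_{s\le t}\theta_n(s)$, which belongs to
$\Mon$, satisfies $\theta_n\le g\le\theta_n+\eps_n$.
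\end{proof}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:clip}]
The function $\psi:=\max\{g_1,\min\{\theta_n^*,g_2\}\}$ belongs to $\Mon$. Where $\theta_n^*(t)$
lies in $[g_1(t),g_2(t)]$, we have $\psi(t)=\theta_n^*(t)$. Elsewhere, $\psi(t)$ is the nearer
endpoint of this interval, and so is strictly closer than $\theta_n^*(t)$ to
$\theta_n(t)\in[g_1(t),g_2(t)]$. The second case cannot occur at a grid point, because $\psi$ would
then have a smaller sum of squares in \eqref{eq:proj} than $\theta_n^*$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
For (i), the two lemmas place both $\theta_n(s)$ and $\theta_n^*(s)$ in $[g(s)-\eps_n,g(s)]$ for
every $s\in\T_n$. Now let $t\in\T$ and $s\in\{t^-,t^+\}$. By \eqref{eq:cell},
$\|s-t\|\le2\omega_n\le1/r_n$, so that, using (B),
\begin{align*}
|\theta_n^*(s)-\theta_n(t)|
&\le|\theta_n^*(s)-\theta_n(s)|+|e_n(s)-e_n(t)|+|\theta_0(s)-\theta_0(t)|\\
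&\le\eps_n+\eps_n+2K_1\omega_n .
\end{align*}
Since $\theta_n^*(t)$ lies between $\theta_n^*(t^-)$ and $\theta_n^*(t^+)$, the same bound holds
for $|\theta_n^*(t)-\theta_n(t)|$.

For (ii), both $r_n\eps_n$ and $r_n\omega_n$ are $o_P(1)$. Thus (i) applies with probability
tending to one, and its right-hand side is $o_P(r_n^{-1})$.
\end{proof}

\section{Proof of Corollary~\ref{cor:other}}\label{app:other}

By (A), $r_n\eps_n\le K_0$ with probability tending to one. On this event, Lemma~\ref{lem:band} and
the hypothesis on $\tilde\theta_n$ place both $\theta_n$ and $\tilde\theta_n$ between $g-\eps_n$
and $g$ on $S_n$. Hence $\|\tilde\theta_n-\theta_n\|_{S_n}\le\eps_n$ on this event, which gives the
first statement. The proof of Theorem~\ref{thm:main} uses only the monotonicity of $\theta_n^*$ and
the conclusion of Lemma~\ref{lem:clip}. Under the additional hypotheses, $\tilde\theta_n$ has both
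properties, which gives the second statement. \qed

\begin{thebibliography}{99}

\bibitem[Barlow et~al.(1972)]{BBBB}
Barlow, R.~E., Bartholomew, D.~J., Bremner, J.~M. and Brunk, H.~D. (1972).
\emph{Statistical Inference under Order Restrictions}. Wiley.

\bibitem[Benyamini and Lindenstrauss(2000)]{BL}
Benyamini, Y. and Lindenstrauss, J. (2000).
\emph{Geometric Nonlinear Functional Analysis}, Volume~1. American Mathematical Society.

\bibitem[Chernozhukov et~al.(2009)]{CFG}
Chernozhukov, V., Fern\'andez-Val, I. and Galichon, A. (2009).
Improving point and interval estimators of monotone functions by rearrangement.
\emph{Biometrika} 96, 559--575.

\bibitem[Daouia and Park(2013)]{DP}
Daouia, A. and Park, B.~U. (2013).
On projection-type estimators of multivariate isotonic functions.
\emph{Scandinavian Journal of Statistics} 40, 363--386.

\bibitem[Dette et~al.(2026)]{DKV}
Dette, H., Kroll, M. and Volgushev, S. (2026).
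Limiting properties of monotone rearrangements of estimators when the truth is flat.
arXiv:2608.25811.

\bibitem[Robertson et~al.(1988)]{RWD}
Robertson, T., Wright, F.~T. and Dykstra, R.~L. (1988).
\emph{Order Restricted Statistical Inference}. Wiley.

\bibitem[Shi et~al.(2026)]{SLZ}
Shi, L., Liu, M. and Zhou, D. (2026).
Inferential evaluation of surrogate-derived models under covariate shift.
arXiv:2608.15783.

\bibitem[Ubhaya(1974)]{Ubhaya}
Ubhaya, V.~A. (1974).
Isotone optimization.~I.
\emph{Journal of Approximation Theory} 12, 146--159.

\bibitem[Westling et~al.(2020)]{WLC}
Westling, T., van der Laan, M.~J. and Carone, M. (2020).
Correcting an estimator of a multivariate monotone function with isotonic regression.
\emph{Electronic Journal of Statistics} 14, 3032--3069.
Statements and numbering are cited from arXiv:1810.09022.

\bibitem[Yang and Barber(2019)]{YB}
Yang, F. and Barber, R.~F. (2019).
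Contraction and uniform convergence of isotonic regression.
\emph{Electronic Journal of Statistics} 13, 646--677. arXiv:1706.01852.

\end{thebibliography}

\end{document}
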